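\documentclass[leqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\BN}{\mathcal{BN}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Mukai's program in arbitrary Picard rank]{Mukai's program for K3 surfaces\\ of arbitrary Picard rank}
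\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be an ample curve of genus $g$ on a K3 surface $X$ of any Picard rank. We prove that $X$ is isomorphic to a Brill--Noether locus of vector bundles on $C$ when $(X,C)$ is Brill--Noether general and $g\ge 11$, $g\neq12$. For sufficiently large $g$ and integral $C$, it is enough that $X$ has no elliptic pencil of degree at most four, and this bound is sharp. We also settle Mukai's program for non-primitive curves on double planes.
\end{abstract}

\maketitle

\section{Introduction}

We study how to recover a complex K3 surface from one of its ample curves when the Picard group is arbitrary. Mukai \cite[Section 10]{M3} proposed to do this through Brill--Noether loci of vector bundles on the curve. Recall that a polarised K3 surface $(X,H)$ of genus $g$ is \emph{Brill--Noether general} if $h^0(D_1)h^0(D_2)\le g$ whenever $H=D_1+D_2$ with $D_1,D_2$ effective and non-zero. Polarisations are ample but need not be primitive, and curves may be reducible or non-reduced.

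\begin{Thm}\label{main}
There is an absolute constant $g_0$ with the following property. Let $(X,H)$ be a polarised K3 surface with $H^2=2g-2$ and let $C\in|H|$. Assume one of the following.
\begin{itemize}
\item[(A)] $(X,H)$ is Brill--Noether general, $g\ge11$ and $g\ne12$.
\item[(B)] $g\ge g_0$, and $X$ contains no elliptic curve $P$ with $P\cdot H\le4$. If there is one with $P\cdot H\le 8$, assume also that $C$ is integral.
\item[(C)] $H=lB$ with $B^2=2$ and $l\ge7$.
\end{itemize}
Then $X$ is isomorphic to a Brill--Noether locus of vector bundles on $C$. Up to isomorphism, $X$ is the only K3 surface which contains $C$ as an ample divisor and satisfies the same hypothesis.
\end{Thm}

Set $n\coloneqq g-1$. For a rational number $0<\mu<1$, let $v=v_\mu$ be the primitive Mukai vector which is a positive multiple of $e^{\mu H}=(1,\mu H,n\mu^2)$, and let $r_v$ be its rank. We write $M_{X,H}(v)$ for the moduli space of Gieseker semistable sheaves of class $v$. We compare it with
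\[
\BN_\mu\coloneqq M_C\big(r_v,\ 2n\mu r_v,\ (1+n\mu^2)r_v\big).
\]
Here $M_C(r,e,h)$ is the determinantal locus $h^0\ge h$ in the moduli space of $\omega_C$-semistable sheaves on $C$ with the Hilbert polynomial of a bundle of rank $r$ and degree $e$. If $\mu=k/m$ and $\gcd(m,kn)=1$, then
\[
v=(m^2,mkH,k^2n),\qquad \BN_\mu=M_C(m^2,\,2nmk,\,m^2+k^2n).
\]
For a prime $m\ge5$ not dividing $n$, put
\begin{equation}\label{mum}
\mu_m\coloneqq \frac km,\qquad k\coloneqq\min\Big\{j\in\big\{\tfrac{m+1}2,\tfrac{m+3}2\big\}\colon m\nmid nj^2+1\Big\}.
\end{equation}
The set is non-empty, since $m$ cannot divide both $n+4$ and $9n+4$. Theorem \ref{main} is a consequence of the following statement.

\begin{Thm}\label{iso}
In the three cases of Theorem \ref{main}, choose $\mu$ as follows.
\begin{itemize}
\item[(A)] $\mu=\frac23,\frac45,\frac23,\frac47$ for $g=11,13,14,16$ respectively. Otherwise $\mu=\mu_m$, where $m\ge5$ is the least prime not dividing $n$.
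\item[(B)] $\mu=\mu_m$ for a suitable prime $m\le4\log n$. Any two surfaces of the same genus admit a common choice of $m$.
\item[(C)] $\mu=\frac{27}{8l}$, so that $v=(64,216B,729)$ and $\BN_\mu=M_C(64,432l,793)$.
\end{itemize}
Then $M_{X,H}(v)\cong X$, every point of $\BN_\mu$ is a stable vector bundle, and
\[
\psi\colon M_{X,H}(v)\to\BN_\mu,\qquad E\mapsto E|_C
\]
is an isomorphism of schemes.
\end{Thm}

\begin{Rem}
The ranges in (A) and (C) are optimal. In the excluded cases, the general curve lies on a positive-dimensional family of K3 surfaces; see \cite[Section 2]{CDS} and \cite[Section 3]{CD}. In (B), let $C$ be smooth. Then $\psi$ is an isomorphism for some reduced fraction $\mu=k/m$ with $3\le m\le n/8$ \emph{if and only if} $X$ has no elliptic curve of degree at most four, by Proposition \ref{sharp}.

The constant $g_0$ is effective, but our proof makes it very large. The case $l=6$ shows that $g_0\ge38$, and we do not know whether $g_0=38$ works. For a given surface of any genus, Theorem \ref{criterion} gives a sufficient condition in terms of its Picard lattice.
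\end{Rem}

\begin{Rem}
Mukai \cite{M2} carried out his program for general curves of genus $11$, and Arbarello, Bruno and Sernesi \cite{ABS} treated $g\equiv3\bmod 4$. Feyzbakhsh \cite{F1,F2} proved it for all $g\ge11$, $g\neq12$ when $\Pic(X)=\Z H$, and raised the case of arbitrary Picard rank in \cite{F3}. Cheng, Li and Wu \cite{CLW} treated non-primitive curves in Picard rank one, leaving open the surfaces of degree two. For smooth curves with $g>37$ and Clifford index at least three, the uniqueness of $X$ follows from \cite[Corollary 2.10]{CDS}; in that case what is new is the description as a Brill--Noether locus.

We follow the wall-crossing strategy of \cite{F1,F2}, which builds on \cite{Ba}, and our root-free region corresponds to the one in \cite[Section 4]{F2}. There are three new steps. First, a single linear inequality replaces the estimates for the lengths of Harder--Narasimhan polygons (Proposition \ref{max}). Second, a discriminant argument finds a suitable $\mu$ for every Picard lattice (Lemma \ref{primes}). Third, a change of polarisation handles elliptic pencils of degree five to eight (Section \ref{sec.pencil}).
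\end{Rem}

\section{Stability conditions on K3 surfaces}

This section fixes notation and collects the facts we need from \cite{Br1,Br2}. The Mukai vector of an object $E\in D^b(X)$ is $v(E)=(r,D,s)=(\rk E,c_1(E),\ch_2(E)+\rk E)$. Its square is $D^2-2rs$, and a \emph{root} is a Mukai vector of square $-2$. For $u=(r,D,s)$ we put
\[
d=d(u)\coloneqq\tfrac12H\cdot D,\qquad D_0\coloneqq D-\tfrac dnH\in H^\perp .
\]
By the Hodge index theorem $D_0^2\le0$, with equality only if $D_0=0$. For $r>0$ define the slope $\lambda\coloneqq d/(nr)$ and the projection $\Pi(u)\coloneqq(\lambda,s/r)$ to the $(b,w)$-plane. Then
\begin{equation}\label{height}
\frac sr-n\lambda^2=\frac{D_0^2-u^2}{2r^2}.
\end{equation}
We write $p_x\coloneqq\Pi(e^{xH})=(x,nx^2)$ and $o\coloneqq\Pi(v(\cO_X))=(0,1)$. Whenever we project a root, its rank is understood to be positive. By \eqref{height}, a root projecting strictly above the parabola $w=nb^2$ has $D_0^2>-2$, and a root projecting on or above the line $p_xp_y$ satisfies
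\begin{equation}\label{chord}
nr^2(\lambda-x)(y-\lambda)\le1 .
\end{equation}

Let $\omega$ be a real ample class and $t\in\R$. The heart $\cA(\omega,t)$ consists of the complexes $E$ with cohomology in degrees $-1,0$ which satisfy two conditions. All non-zero torsion-free quotients of $H^0(E)$ have $\omega\cdot c_1/\rk>t$, and $H^{-1}(E)$ is torsion-free with all non-zero subsheaves having $\omega\cdot c_1/\rk\le t$. A subobject of a sheaf in this heart is again a sheaf. If $E$ is an $\omega$-slope stable bundle with $\omega\cdot c_1(E)=t\rk E$, then $E[1]$ is a simple object of $\cA(\omega,t)$ \cite[Theorem 0.2]{H1}. For $\beta\in\NS(X)_\R$ and $w\in\R$, set
\[
Z(r,D,s)\coloneqq-s+\beta\cdot D+wr+i(\omega\cdot D-tr),\qquad
\Delta\coloneqq\beta^2+2w-\frac{(t-\beta\cdot\omega)^2}{\omega^2}.
\]

\begin{Thm}[{\cite[Sections 6, 10 and 11]{Br2}}]\label{bridgeland}
Assume $\Delta>0$, and that $\re Z(\delta)>0$ for all roots $\delta$ of positive rank with $\im Z(\delta)=0$; the latter is automatic if $\Delta>2$. Then $(\cA(\omega,t),Z)$ is a stability condition, depending continuously on $(\beta,w,\omega,t)$.
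\end{Thm}

To obtain Bridgeland's normalisation, add a multiple of $\im Z$ to $\re Z$ and rescale $\im Z$; his ample class then has square $\Delta$. The $Z$-slope of an object of the heart is $-\re Z/\im Z$. Every object has a finite filtration with stable factors, and stable objects satisfy $v(E)^2\ge-2$. Stability is an open condition and semistability is a closed one. The next lemma is standard; see \cite{Li} for a systematic use of this idea.

\begin{Lem}\label{const}
Along a path of such stability conditions on which $\re Z$ is constant, the categories $\cP(\le\frac12)$, $\cP(>\frac12)$ and $\cP(\frac12)$ of objects with phases in the indicated range are constant.
\end{Lem}

\begin{proof}
The condition $E\in\cP(\le\frac12)$ is closed. It is also open, because the stable factors of $E$ remain stable nearby and those of phase $\frac12$ keep that phase. The same holds for $\cP(\ge\frac12)$. Finally, $\cP(\frac12)$ is the intersection of these two categories, and $\cP(>\frac12)$ is the left orthogonal of the first.
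\end{proof}

We use two families with $\beta=0$. The first is $\sigma_{b,w}$, given by $\omega=H/2$ and $t=nb$, with heart $\cA(b)$. It is defined when $w>nb^2$ and no root projects to $(b,w)$ or vertically above it. Suppose $E\in\cA(b_0)$ is $\sigma_{b_0,w_0}$-semistable of finite $Z$-slope $\nu$. Then $\re Z+\nu\im Z$ is constant on the line
\begin{equation}\label{line}
w-w_0=n\nu(b-b_0).
\end{equation}
By Lemma \ref{const}, $E$ remains semistable of $Z$-slope $\nu$, and remains in the heart, along this line for as long as $\sigma_{b,w}$ is defined.

The second family is $\sigma^N_w$, given by a rational ample class $\omega=N$, with $t=0$ and $w>1$. Thus $\sigma_w^{H/2}=\sigma_{0,w}$.

\begin{Lem}\label{swap}
Let $N,N'$ be rational ample classes with $N+N'=H$ and $N^2=N'^2$. If $E\in\cA(N,0)$ is $\sigma^N_w$-semistable of finite $Z$-slope $\nu$, then $E\in\cA(N',n\nu)$.
\end{Lem}

\begin{proof}
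Note that $N\cdot H=N'\cdot H=n$. The object $E$ is semistable of phase $\frac12$ for $(\beta,\omega,t)=(\nu N,N,0)$. Keep $\beta$ and $w$ fixed. First move $t$ to $\nu N^2$. Then move $\omega$ from $N$ to $N'$ with $t=\beta\cdot\omega$. Finally move $t$ to $\nu(N\cdot N'+N'^2)=n\nu$. We have $\Delta\ge2w>2$ throughout, so Lemma \ref{const} applies.
\end{proof}

\section{Counting global sections}

In this section, we write the cohomology of a one-dimensional sheaf as a sum of Mukai vectors. The construction is a derived version of Lazarsfeld's \cite{La}, combined with the limit polygon of \cite[Section 3]{F1}. For line bundles, compare the filtrations in \cite{Sh}.

Fix a rational ample class $N$ and a non-zero pure one-dimensional sheaf $G$ on $X$. Subobjects and quotients are taken in $\cA(N,0)$. We write $y(-)\coloneqq N\cdot c_1(-)$, and $a^+\coloneqq\max(a,0)$.

Let $A\subset G$ be a non-zero subobject. The kernel of the sheaf map $A\to G$ is torsion-free, so the torsion of $A$ is a subsheaf of $G$. Hence $y(A)>0$. The Harder--Narasimhan (HN) factors of the torsion-free part of $A$ have positive $N$-slope, so the Bogomolov inequality gives
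\begin{equation}\label{bounded}
\ch_2(A)\le h^0(G)+\frac{y(G)^2}{2N^2}.
\end{equation}
We can therefore define
\[
x(G)\coloneqq\max_{A\subset G}\ch_2(A),\qquad
\nu^+(G)\coloneqq\sup_{0\ne A\subset G}\frac{\ch_2(A)}{y(A)},\qquad
\nu^-(G)\coloneqq\inf_{G\twoheadrightarrow Q,\ y(Q)>0}\frac{\ch_2(Q)}{y(Q)}.
\]
Objects of the heart with $y=0$ have $\ch_2\ge0$. It follows that the conditions $\nu^+\le\theta$ and $\nu^-\ge\theta$ are closed under extensions. The first passes to subsheaves and the second to quotients.

\begin{Lem}\label{indep}
The number $x(G)$ does not depend on $N$.
\end{Lem}

\begin{proof}
The maximum of $\ch_2(A)-(w-1)\rk A$ over all $A\subset G$ is attained by the part of $G$ of $\sigma_w^N$-phase greater than $\frac12$. By Lemma \ref{const}, this part is independent of $N$. Now let $w\to1$.
\end{proof}

\begin{Prop}\label{split}
There are Mukai vectors $u_j=(r_j,D_j,s_j)$, $1\le j\le q$, and a filtration $0=G_0\subset\dots\subset G_q=G$ with the following properties, where $x_j\coloneqq s_j-r_j$ and $y_j\coloneqq N\cdot D_j$.
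\begin{itemize}
\item[(a)] We have $u_j^2\ge-2$, $y_j>0$ and $\sum u_j=\big(h^1(G),c_1(G),h^0(G)\big)$.
\item[(b)] The factor $G_j/G_{j-1}$ has $c_1=D_j$ and $\ch_2=x_j$. Moreover $\rk G_i\le\sum_{j>i}s_j$, and $G/G_i$ has no non-zero subobject with $y=0$.
\item[(c)] The numbers $\nu_j\coloneqq x_j/y_j$ satisfy $\nu^+(G)\ge\nu_1\ge\dots\ge\nu_q\ge\nu^-(G)$.
\item[(d)] We have $\ch_2(A)-\nu y(A)\le\sum(x_j-\nu y_j)^+$ for all $A\subset G$ and $\nu\in\R$. In particular $x(G)=\sum x_j^+$.
\end{itemize}
\end{Prop}

We call such data an \emph{$N$-splitting} of $G$.

\begin{proof}
Let $h=h^0(G)$ and let $W$ be the cone of the evaluation map $\cO_X^{\oplus h}\to G$. We have an exact sequence $G\hookrightarrow W\twoheadrightarrow\cO_X^{\oplus h}[1]$, and $\Hom(\cO_X[1],W)=0$. Let $S\subset W$ be a non-zero subobject. As $\cO_X[1]$ is simple, $S/(S\cap G)$ is a sum of at most $h$ copies of it. Thus $S\cap G\neq0$, and $S$ and $S\cap G$ have the same $c_1$ and $\ch_2$. In particular $y(S)>0$, $\rk S\ge-h$, and $\ch_2(S)$ obeys the bound \eqref{bounded}.

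For $1<w\le2$, refine the $\sigma_w^N$-HN filtration of $W$ to a filtration $W_\bullet$ with stable factors. All factors have $y>0$, so their number is bounded. Since $-\re Z(S)$ is bounded above uniformly in $S$ and $w$, the central charges of the factors are bounded. The Mukai form is negative definite on $\ker Z$ for every $w\in[1,2]$, and the factors have square at least $-2$. So their classes lie in a finite set.

Choose a sequence of values $w\to1$ for which the ordered list of classes is constant, and fix the filtration for one of them. Put
\[
v(W_j/W_{j-1})=(-s_j,D_j,-r_j),\qquad G_j\coloneqq W_j\cap G .
\]
Part (a) holds because $v(W)=(-h^0(G),c_1(G),-h^1(G))$. Part (b) follows from the first paragraph and the inclusion $G/G_i\subset W/W_i$. The $Z$-slopes of the factors are non-increasing, and every $A\subset G\subset W$ lies in the HN polygon of $W$. Passing to the limit along our sequence and using (b) gives (c) and (d).
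\end{proof}

\section{Restriction to the curve}\label{sec.restr}

We now reduce Theorem \ref{iso} to a statement about roots. We check that $\psi$ is well defined, bound the first wall for sheaves on $C$, and then determine the sheaves with the most sections.

Fix a rational $\mu\in(0,1)$, put $\mu'\coloneqq1-\mu$ and $z\coloneqq1/(n\mu')$, and assume $n\mu\mu'>1$, that is $z<\mu$. Let $V$ be the set of points with $-\mu'\le b\le\mu$ which lie on or above the broken line $p_{-\mu'},o,p_\mu$. Let $T$ be the closed triangle with vertices $o,p_z,p_\mu$. The point $o$ lies on the segment $\overline{p_{-\mu'}p_z}$, so $V\cup T$ is the region on or above the broken line $p_{-\mu'},p_z,p_\mu$.

\begin{Def}
Such a $\mu$ is \emph{clear} if $v(\cO_X)$ is the only root projecting into $V$. It is \emph{admissible} if $v(\cO_X)$ is the only root projecting into $V\cup T$.
\end{Def}

\begin{Thm}\label{criterion}
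Let $(X,H)$ be any polarised K3 surface and let $\mu$ be admissible. Then for every $C\in|H|$, the locus $\BN_\mu$ consists of stable bundles and $\psi$ is an isomorphism.
\end{Thm}

For the rest of this section we assume that $\mu$ is clear. Then $\sigma_{b,w}$ is defined on the convex set $V^\circ\coloneqq V\setminus\{p_{-\mu'},o,p_\mu\}$. Let $\ell\subset V^\circ$ be the open segment from $p_{-\mu'}$ to $p_\mu$. It passes through $\tilde o\coloneqq(0,n\mu\mu')$ and lies on the line \eqref{line} with $\nu=2\mu-1$.

Let $\cS$ be the category of slope semistable torsion-free sheaves whose Mukai vector is a positive multiple of $v$.

\begin{Prop}\label{restrict}
Let $E,E'\in\cS$.
\begin{itemize}
\item[(a)] $E$ is an iterated extension of slope stable vector bundles in $\cS$.
\item[(b)] $\Ext^1(E,E'(-H))=0$, and $\Hom(E,E')\to\Hom(E|_C,E'|_C)$ is bijective.
\item[(c)] $E|_C$ is semistable and $h^0(E|_C)\ge(1+n\mu^2)\rk E$.
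\end{itemize}
\end{Prop}

\begin{proof}
Let $(r,D,s)$ be the class of the double dual of a slope stable factor of $E$. If $s\ge n\mu^2r$, this class projects into $V$, so its square is non-negative. Then \eqref{height} forces $s=n\mu^2r$ and $D_0=0$. Summing over the factors, we see that this happens for each of them and that each equals its double dual. This proves (a).

Now let $E$ be slope stable; we argue as in \cite[Proposition 3.1]{CLW}. Since $E[1]$ is simple in $\cA(\mu)$, the bundle $E$ is stable at some points of $V^\circ\cap\{b<\mu\}$. Take any point of this set at which $E$ is semistable, and move from it towards $p_\mu$. The stable factors of $E$ stay in the heart with constant $Z$-slope, while $Z(E)\to0$. So their central charges tend to zero, which means that they all project to $p_\mu$. They therefore have equal phases at nearby points, and $E$ stays semistable there.

Thus semistability of $E$ is open and closed on $V^\circ\cap\{b<\mu\}$. It holds throughout, and all stable factors project to $p_\mu$. In the same way $E(-H)[1]$ is semistable on $V^\circ\cap\{b>-\mu'\}$, and its stable factors, up to sign, project to $p_{-\mu'}$. By (a), both statements hold for all sheaves in $\cS$.

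At $\tilde o$, the objects $E$ and $E'(-H)[1]$ have the same $Z$-slope $2\mu-1$ and no common stable factor. Hence $\Ext^1(E,E'(-H))=0$. Also $\Hom(E,E'(-H))=0$ by slope semistability, and (b) follows. The extension $E|_C$ of $E(-H)[1]$ by $E$ is $\sigma_{\tilde o}$-semistable, so it is a semistable sheaf. Finally $H^0(E(-H))=H^2(E)=0$, which gives $h^0(E|_C)\ge\chi(E)=(1+n\mu^2)\rk E$.
\end{proof}

As $v$ is primitive, $M_{X,H}(v)$ consists of slope stable bundles. It is non-empty and is a K3 surface \cite[Chapter 10, Theorem 2.7 and Corollary 3.5]{H2}.

\subsection{Bounding the first wall}
We regard sheaves on $C$ as sheaves on $X$, and put $\rho(G)\coloneqq d(G)/n$. For a bundle on $C$ this is its rank. Call $G$ \emph{of type $\mu$} if it is a semistable one-dimensional $\cO_C$-module with $\chi(G)=(2\mu-1)d(G)$. In the rest of this section we take $N=H/2$, so that $y=d$. The following is a version of the first-wall bounds in \cite{F1,FL}.

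\begin{Prop}\label{wall}
A sheaf $G$ of type $\mu$ is semistable along $\ell$, and
\[
\nu^+(G)\le\mu-\frac1{n\mu},\qquad \nu^-(G)\ge-\mu'+\frac1{n\mu'} .
\]
\end{Prop}

\begin{proof}
Subobjects of rank zero are subsheaves, so \eqref{bounded} shows that $G$ is $\sigma_{0,w}$-semistable for $w\gg0$. Suppose that, as $w$ decreases, it ceases to be so at some $w_0>n\mu\mu'$. Its stable factors at $(0,w_0)$ cannot all have rank zero, as $G$ would then stay semistable nearby. So there is a sequence $A\hookrightarrow G\twoheadrightarrow Q$ of semistable objects of the same phase with $\rk A>0$.

The line \eqref{line} through $(0,w_0)$ lies in $V^\circ$ for $-\mu'\le b\le\mu$. Hence $A\in\cA(\mu)$ and $Q\in\cA(-\mu')$, and so $\Hom(A(-H),H^{-1}(Q))=0$. But the equation of $C$ gives a non-zero map $A(-H)\to A$ with image in $\ker(A\to G)=H^{-1}(Q)$. This contradiction proves the first claim.

Let $1<w<n\mu\mu'$, and let $\nu$ be the $Z$-slope of the first $\sigma_{0,w}$-HN factor $A$ of $G$. Suppose $\nu>(n\mu^2-w)/(n\mu)$. Then the line \eqref{line} for $A$ runs inside $V^\circ$ from $(0,w)$ to a point of $\ell$. There $A$ and $G$ are semistable of $Z$-slopes $\nu>2\mu-1$, which contradicts $\Hom(A,G)\neq0$. Thus $\nu\le(n\mu^2-w)/(n\mu)$. Likewise, the last HN factor has $Z$-slope at least $(w-n\mu'^2)/(n\mu')$. Apply these bounds to a fixed subobject or quotient of $G$, and let $w\to1$.
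\end{proof}

\subsection{Sheaves with the most sections}
Let $G$ be of type $\mu$ with $\rho=\rho(G)$, and take an $H/2$-splitting. Put $d_j=d(u_j)$ and write
\begin{equation}\label{bary}
(r_j,d_j,s_j)=\alpha_j(1,n\mu,n\mu^2)+\alpha'_j(n\mu'^2,n\mu',1)+\gamma_j(1,0,1).
\end{equation}
The three vectors on the right project to the vertices $p_\mu,p_z,o$ of $T$, and
\begin{equation}\label{gamma}
\gamma_j=\mu's_j+\mu r_j-\big(\mu\mu'+\tfrac1n\big)d_j .
\end{equation}
The first two vectors have $(s-r)/d$ equal to the two bounds in Proposition \ref{wall}. Hence $\alpha_j,\alpha_j'\ge0$, and they are not both zero. From $\sum d_j=n\rho$ and $\sum x_j=(2\mu-1)n\rho$ we get $\sum\alpha_j=\sum\alpha'_j=\rho$. Therefore
\begin{equation}\label{h0}
h^0(G)=(1+n\mu^2)\rho+\sum\gamma_j .
\end{equation}
If $\gamma_j\ge0$, then $r_j>0$ and $\Pi(u_j)\in T$. So \eqref{height} gives the following alternative:
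\begin{equation}\label{alt}
\gamma_j\ge0\ \Longrightarrow\
\begin{cases}
u_j\text{ is a root projecting into }T,\text{ or}\\
\gamma_j=\alpha_j\alpha_j'=0\text{ and }D_j\in\Q H.
\end{cases}
\end{equation}

\begin{Prop}\label{max}
Suppose $h^0(G)\ge(1+n\mu^2)\rho$ and no $u_j$ is a root projecting into $T$. Then equality holds, and $G\cong E|_C$ for some $E\in\cS$.
\end{Prop}

\begin{proof}
By \eqref{h0} and \eqref{alt}, equality holds and every $u_j$ is of the second kind in \eqref{alt}. Since the $\nu_j$ are ordered, there is an index $i$ with $\alpha_j'=0$ for $j\le i$ and $\alpha_j=0$ for $j>i$. Put $E\coloneqq G_i$ and $Q\coloneqq G/E$. Proposition \ref{split}(b) gives
\[
v(E)=\rho e^{\mu H}+\kappa\, v(\cO_X),\qquad \rho+\kappa=\rk E\le\sum_{j>i}s_j=\rho .
\]
Semistability of $G$ at $\tilde o$ gives $\kappa(1-n\mu\mu')\le0$. Hence $\kappa=0$, so $E$ and $Q$ have the same phase as $G$ at $\tilde o$ and are semistable along $\ell$.

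In particular $E\in\cA(b)$ for $b<\mu$ arbitrarily close to $\mu$. As $E$ has slope $\mu$, its torsion is zero-dimensional. The torsion embeds in $G$, so it vanishes, and $E\in\cS$. Similarly, all slopes of $H^{-1}(Q)$ are at most $-\mu'$. This torsion-free sheaf contains the bundle $E(-C)$, which has the same rank and has slope $-\mu'$. The two agree in codimension one, so they are equal. Hence $E|_C\subset G$, and these sheaves have the same Hilbert polynomial.
\end{proof}

Since $d_j>0$, no $u_j$ equals $v(\cO_X)$. So Theorem \ref{criterion} is a special case of the next statement.

\begin{Prop}\label{scheme}
Let $\mu$ be clear. Suppose that, for every $G$ of type $\mu$ with $\rho(G)\le2r_v$ and $h^0(G)\ge(1+n\mu^2)\rho(G)$, no $u_j$ is a root projecting into $T$. Then $\BN_\mu$ consists of stable bundles and $\psi$ is an isomorphism.
\end{Prop}

\begin{proof}
The map $\psi$ is a morphism by Proposition \ref{restrict}(c), since $M_{X,H}(v)$ is reduced. Let $F\in\BN_\mu$. Some Jordan--H\"older factor $G$ of $F$ has $h^0(G)\ge(1+n\mu^2)\rho(G)$. By Proposition \ref{max}, $G=E|_C$ with $E\in\cS$. As $\rk E\ge r_v$, we have $F=G$. Thus $F$ is a stable bundle with exactly $(1+n\mu^2)r_v$ sections, and $\psi$ is surjective. By Proposition \ref{restrict}(b), $\psi$ is injective on points and on tangent vectors, so it is a closed immersion.

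A tangent vector to $\BN_\mu$ at $F=E|_C$ is an extension $0\to F\to\tilde F\to F\to0$ on $C$ with $h^0(\tilde F)=2h^0(F)$. By Proposition \ref{max}, $\tilde F=\tilde E|_C$ with $\tilde E\in\cS$ of class $2v$. By Proposition \ref{restrict}(b), the extension lifts to a complex of bundles $0\to E\to\tilde E\to E\to0$. This complex is exact near the ample curve $C$, hence outside a finite set. It is left exact because kernels of maps of bundles are reflexive, and it is then exact because the Mukai vectors add up. So $d\psi$ is surjective. The surface $\BN_\mu$ has two-dimensional tangent spaces, hence it is smooth and $\psi$ is an isomorphism.
\end{proof}

\section{The choice of the Mukai vector}

In all three cases of Theorem \ref{iso} we can write
\begin{equation}\label{shape}
H=lB,\quad B^2=2n_0,\quad \mu H=\tfrac kmB,\quad \mu'H=\tfrac{k'}mB,\quad \gcd(m,kn_0)=1,
\end{equation}
where $l=1$ in (A) and (B). Then $k'=lm-k$ and $v=(m^2,mkB,k^2n_0)$.

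\begin{Lem}\label{vertices}
Under \eqref{shape}, no root projects to $p_\mu$, $p_{-\mu'}$ or $p_z$. If $\mu$ is clear, then $M_{X,H}(v)\cong X$.
\end{Lem}

\begin{proof}
If a root $(r,D,s)$ projects to $p_\mu$, then $s=n_0k^2r/m^2$, so $m^2\mid r$. Hence $D_0=D-r\mu H$ is integral, and $D_0^2=-2$ by \eqref{height}. This contradicts the ampleness of $H$. The same applies to $p_{\pm\mu'}$. If $(r,D,s)$ projects to $p_z$, then $(s,D,r)$ projects to $p_{\mu'}$.

For $\xi\in H^2(X,\Z)$, choose $j$ such that $m\mid B\cdot\xi+jkn_0$. Then $(0,\xi,\frac kmB\cdot\xi)+\frac jmv$ is integral and orthogonal to $v$. This defines an isometric embedding of Hodge structures $H^2(X,\Z)\to v^\perp/\Z v$. It is bijective because both lattices are unimodular of rank $22$. The target is Hodge isometric to $H^2(M_{X,H}(v),\Z)$ by \cite[Theorems 1.4 and 1.5]{M1}, and the Torelli theorem applies.
\end{proof}

\begin{Lem}\label{arith}
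Assume \eqref{shape}, and that every divisor $D$ with $D_0^2>-2$ lies in $\Z B$. Assume also that $n_0kk'>m^2$, $m\nmid n_0k^2+1$ and $n_0k'\nmid n_0m^2+1$. If $\mu$ is not admissible, there are integers $c\neq0$ and $r,I,J\ge1$ such that $r\mid n_0c^2+1$, $IJ\le mk'$, and one of the following holds:
\begin{itemize}
\item[(i)] $I=n_0k'c-mr$ and $J=kr-mc$, so that $kI+mJ=(n_0kk'-m^2)c$;
\item[(ii)] $I=mc+k'r$ and $J=mr-n_0k'c$, so that $mI-k'J=(m^2+n_0k'^2)c$.
\end{itemize}
\end{Lem}

\begin{proof}
Take a root other than $v(\cO_X)$ which projects into $V\cup T$. By Lemma \ref{vertices} it projects strictly above the parabola. So it is $(r,cB,s)$ with $c\ne0$ and $rs=n_0c^2+1$; in particular $\gcd(r,c)=1$. Apply \eqref{chord} to the line $p_zp_\mu$ if $\lambda\ge z$, and to the line $p_{-\mu'}p_z$ otherwise. This gives (i) or (ii) with $I,J\ge0$. If $IJ=0$, then $(r,c)$ is $(m,k)$, $(m,-k')$ or $(n_0k',m)$, and the divisibility assumptions exclude these.
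\end{proof}

\subsection{Brill--Noether general surfaces}

\begin{proof}[Proof of Theorem \ref{iso}, case {\rm(A)}]
Suppose $D\notin\Z H$ has $D_0^2>-2$. After replacing $D$ by $\pm D+jH$, we may assume that $\lambda=D\cdot H/2n$ lies in $[0,\frac12]$. We have $\lambda\neq0$ because $H^\perp$ is even and negative definite. The integers $a=\chi(\cO_X(D))-1$ and $a'=\chi(\cO_X(H-D))-1$ satisfy $a>n\lambda^2$ and $a'>n(1-\lambda)^2$. So $D$ and $H-D$ are effective, and Brill--Noether generality gives
\[
aa'+a+a'\le n<a+a'+2\sqrt{aa'} .
\]
Hence $aa'\le3$ and $n<8$, a contradiction. The other hypotheses of Lemma \ref{arith}, with $B=H$, follow from the choice of $\mu$ and the inequalities below.

If $n\notin\{10,12,13,15\}$, then $n\ge2m+4$. Indeed, $n\ge14,20,35$ for $m=5,7,11$ respectively, and $n\ge35m/2$ for $m\ge13$ by Bertrand's postulate. Since $k'\in\{\frac{m-1}2,\frac{m-3}2\}$, this implies
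\begin{equation}\label{two}
nkk'-m^2>k+m^2k',\qquad m^2+nk'^2\ge m^2k' .
\end{equation}
Now $kI+mJ\le k+mIJ\le k+m^2k'$ and $|mI-k'J|<m^2k'$. So the first inequality of \eqref{two} excludes (i), and the second excludes (ii).

The second inequality also holds for $n=10,12,13,15$, and the first holds for $n=13$. For $n=10,12,15$, case (i) gives $11c\le11$, $23c\le29$ and $131c\le151$ respectively. Thus $c=1$ and $r\mid n+1$, while $I,J\ge1$ gives $1<r<n+1$. This is impossible for $n=10,12$. For $n=15$ it leaves $r=2,4$, where $IJ=31,153$ exceeds $mk'=21$. So $\mu$ is admissible, and we conclude by Theorem \ref{criterion} and Lemma \ref{vertices}.
\end{proof}

\subsection{Double planes}

\begin{proof}[Proof of Theorem \ref{iso}, case {\rm(C)}]
Here $n_0=1$, $m=8$, $k=27$ and $k'=8l-27$. Thus $k'\ge29$ and $k'\equiv5\bmod8$; in particular $k'\nmid65$. Suppose $D\notin\Z B$ has $D_0^2>-2$. Subtracting a multiple of $B$, we may assume $D\cdot B=1$, and then $D^2=0$. So $B-2D$ is a $(-2)$-class orthogonal to the ample class $B$, which is impossible. Therefore Lemma \ref{arith} applies. Note that $r\mid c^2+1$ forces $r\equiv1,2$ or $5\bmod8$.

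In case (i) we have $J\equiv3r\bmod 8$, so $J\ge3$. Then $(27k'-64)c=27I+8J\le72k'+24$, which gives $c\le2$. So $(r,c)$ is $(1,1)$, $(2,1)$, $(1,2)$ or $(5,2)$. The corresponding values of $IJ$ are
\[
19(k'-8),\quad46(k'-16),\quad11(2k'-8),\quad119(2k'-40),
\]
and all of them exceed $8k'$.

In case (ii) with $c>0$, we get $(64+k'^2)c<64k'$, so $c\le2$. But $J\ge1$ gives $r>3c$, which contradicts $r\mid c^2+1$. If $c<0$, then $J>k'|c|$, so $I|c|<8$ and $k'r=I+8|c|\le57$. Thus $r=1$ and $I\equiv5\bmod8$, so $|c|=1$ and $k'<16$, a contradiction. Hence $\mu$ is admissible, and we conclude as before.
\end{proof}

\subsection{Surfaces of large genus}
In this subsection and in Section \ref{sec.bound}, $n$ is sufficiently large. All implied constants are absolute.

\begin{Def}
We call $\mu$ \emph{isolated} if there is no root $(r,D,s)$ with $r>0$, $D_0^2>-2$ and $|d-n\mu r|\le12/r$.
\end{Def}

Dualising and twisting by $H$ shows that $\mu$ is isolated if and only if $\mu'$ is. Let $\mathcal M$ be the set of primes in $[\log n,4\log n]$ which do not divide $n$. By the prime number theorem, their product is at least $n^{2-o(1)}$.

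\begin{Lem}\label{primes}
The product $M$ of the primes $m\in\mathcal M$ for which $\mu_m$ is not isolated is $O(\sqrt n\log^{20}n)$. In particular, for any two polarised K3 surfaces of genus $g$, some $\mu_m$ with $m\in\mathcal M$ is isolated for both.
\end{Lem}

\begin{proof}
Let $(r,D,s)$ be a root showing that $\mu_m=k/m$ is not isolated, and put $Y_m\coloneqq mD-rkH$. Then $|Y_m\cdot H|\le24m/r$, and the component of $Y_m$ in $H^\perp$ is $mD_0$.

Suppose $m\mid r$. Then $Y_m/m$ is integral, and its degree has absolute value at most $24/m<1$. So it equals $D_0$, and it vanishes because $D_0^2>-2$. Now $rs=n(rk/m)^2+1$ gives $r=m$ and $m\mid nk^2+1$, contrary to \eqref{mum}. Hence $m\nmid rk$.

Let $\Lambda\subset\NS(X)$ be the saturation of the span of all the $Y_m$. The image of $H$ in $\NS(X)/\Lambda$ is divisible by each of our primes, hence by $M$. Choose a basis of $\Lambda_\Q$ among the $Y_m$. It has at most $20$ elements, their degrees are $O(\log n)$, and their pairwise products are $O(\log^2n)$. Let $\delta_0$ be its Gram determinant, and let $\delta_1$ be the Gram determinant after adjoining $H$. Then
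\[
\delta_0=O(\log^{40}n),\qquad \delta_1=2n\delta_0+O(\log^{40}n).
\]
Every sublattice containing $H$ is non-degenerate by the Hodge index theorem. If $H\in\Lambda$, we would have $\delta_1=0$ and $|\delta_0|\ge1$, which is impossible for large $n$. So $H\notin\Lambda$ and $\delta_1\neq0$. The lattice spanned by $H$ and our basis has index divisible by $M$ in its saturation. Thus $M^2\mid\delta_1$.
\end{proof}

\begin{Lem}\label{isolated}
Suppose $\mu=\mu_m$ is isolated, with $m\in\mathcal M$. Then $\mu$ is clear. Any root other than $v(\cO_X)$ projecting into $T$ is of the form $(1,D,1)$ with $D^2=0$ and $0<D\cdot H\le8$.
\end{Lem}

\begin{proof}
We have $\frac25<\mu,\mu'<\frac35$, and $V\setminus\{o\}$ lies in the half-plane $w>1$. Let $(r,D,s)\ne v(\cO_X)$ be a root projecting into $V\cup T$. By Lemma \ref{vertices}, $D_0^2>-2$ and $s>0$. If $r=s=1$, then $D^2=0$ and the projection lies in $T\setminus V$. The expression \eqref{gamma} is non-negative for classes projecting into $T$, so $0<D\cdot H<2/(\mu\mu')<9$.

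Now let $rs\ge2$. By \eqref{height}, $d^2\ge n(rs-1)\ge nrs/2\ge n$. The map $D\mapsto-D$ exchanges the regions $V$ for $\mu$ and $\mu'$, and swapping $r$ with $s$ exchanges the triangles $T$. After possibly replacing $\mu$ by $\mu'$, we may therefore assume $d>0$ and $s\ge r$. Then $\lambda\ge1/\sqrt{2n}\ge2z$, and \eqref{chord} gives
\[
nr^2\lambda(\mu-\lambda)\le2 .
\]
Since $nr\lambda=d\ge\sqrt n$, we obtain $\mu-\lambda\le2/\sqrt n$, so $\lambda\ge\frac13$. Hence $0\le n\mu r-d\le6/r$, which contradicts isolation.
\end{proof}

If $D^2=0$ and $D\cdot H>0$, reflecting $D$ in $(-2)$-curves until it is nef produces an elliptic curve of degree at most $D\cdot H$ \cite[Chapter 2, Section 3]{H2}. So if $X$ has no elliptic curve of degree at most eight, the number $\mu$ in Lemma \ref{isolated} is admissible.

\section{Elliptic pencils of small degree}\label{sec.pencil}

\subsection{Degrees five to eight}\label{sec.bound}
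Assume that $X$ contains an elliptic curve $P$ of degree $e=P\cdot H\le8$ and none of degree at most four, and that $C$ is integral. Let $\mu=\mu_m$ be isolated with $m\in\mathcal M$, so that $\mu=\frac12+o(1)$. The root $v(\cO_X(P))$ may now project into $T$. We show that it does not occur in the splittings that matter.

\begin{Prop}\label{pencil}
Let $G$ be of type $\mu$, with $\rho=\rho(G)\le2m^2$ and $h^0(G)\ge(1+n\mu^2)\rho$. Then no $u_j$ in an $H/2$-splitting of $G$ is a root projecting into $T$.
\end{Prop}

We first use a polarisation for which $P$ has larger degree. Put
\[
P'\coloneqq H-\tfrac neP,\qquad N\coloneqq\tfrac9{10}P'+\tfrac n{10e}P,\qquad N'\coloneqq H-N .
\]
Then $P'^2=0$, $P\cdot P'=e$ and $N^2=N'^2=9n/50$. Let $\Gamma$ be a $(-2)$-curve. If $\Gamma\cdot P=0$, then $\Gamma\cdot P'>0$. If $\Gamma\cdot P\ge1$, the Hodge index theorem gives $-2\le2(\Gamma\cdot P)(\Gamma\cdot P')/e$, so $\Gamma\cdot P'\ge-e$. Hence $N$ and $N'$ are ample. In the next two lemmas, $\nu^\pm$ refer to $N$.

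\begin{Lem}\label{key}
Let $F$ be a torsion-free sheaf on $C$ with $\nu^+(F)>\theta$. Then $F$ has a non-zero subsheaf with $\nu^-\ge\theta-1$.
\end{Lem}

\begin{proof}
Replace $F$ by a subsheaf of minimal rank on $C$ with $\nu^+>\theta$, and suppose that $\nu^-(F)<\theta-1$. For $w$ close to $1$, the first $\sigma^N_w$-HN factor $A$ of $F$ has $Z$-slope greater than $\theta$. The last one, $Q=F/A'$, has $Z$-slope less than $\theta-1$. Put $K=H^{-1}(Q)=\ker(A'\to F)$. By Lemma \ref{swap}, $A(-H)$ and $K[1]$ both lie in $\cA(N',n(\theta-1))$, so $\Hom(A(-H),K)=0$.

The equation of $C$ maps $A'(-H)$ into $K$, so it annihilates the image $\bar A$ of the sheaf map $A\to A'$. Thus $\bar A$ is torsion and $\bar A\cap K=0$. The image of $A$ in $F$ has $A$ as a subobject, so it has $\nu^+>\theta$. By minimality, it has finite colength in $F$. Therefore $c_1(A'/\bar A)=c_1(K)=-c_1(Q)$, which has negative $N$-degree. This is impossible for a quotient sheaf of $A'\in\cA(N,0)$.
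\end{proof}

Set $\epsilon\coloneqq n^{-1/10}$. Since $\rho=O(\log^2n)$, we have $\rho\epsilon=o(1)$.

\begin{Lem}\label{coarse}
For $G$ as in Proposition \ref{pencil}, we have $x(G)\ge\rho n\mu^2-O(\rho n\epsilon^2)$.
\end{Lem}

\begin{proof}
\textbf{Step 1.} Consider a term $u_j$ in an $N$-splitting of any sheaf. If $r_j=s_j=1$, then $D_j^2\ge0$, so $D_j\cdot P\ge0$ and $D_j\cdot P'\ge0$. Either $D_j$ is a multiple of $P$, or $y_j\ge n/(10e)$; in both cases $y_j\ge\frac92$. If $r_j,s_j>0$ and $r_js_j\ge2$, then $r_js_j\le D_j^2\le y_j^2/N^2$. Since $s_j=x_j^++\min(r_j,s_j)$, we get
\begin{equation}\label{sj}
s_j\le\tfrac29y_j\quad\text{if }r_j=s_j=1,\qquad s_j\le x_j^++3y_j/\sqrt n\quad\text{otherwise}.
\end{equation}

\textbf{Step 2.} For $0<\theta<1$, let $G^\theta\subset G$ be the largest subsheaf with $\nu^-\ge\theta-1$, possibly zero. It is saturated, because zero-dimensional sheaves have $y=0$ and $\ch_2\geq0$. By Lemma \ref{key}, $G/G^\theta$ is zero or has $\nu^+\le\theta$. As $\theta$ decreases, $G^\theta$ increases and takes finitely many values. Together with $0$ and $G$, these values form a filtration of $G$. Let $F_1,F_2,\dots$ be its factors, let $\rho_i$ be their ranks, and let $1\ge\theta_1\ge\theta_2\ge\dots\ge0$ be the parameters at which the jumps occur. Then
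\[
\nu^+(F_i)\le\theta_i\ \text{ if }\theta_i<1,\qquad \nu^-(F_i)\ge\theta_i-1\ \text{ if }\theta_i>0 .
\]
So each term of an $N$-splitting of $F_i$ has $x_j^+\le\theta_ix_j+\theta_i(1-\theta_i)y_j$. As $y(F_i)=n\rho_i$, summing \eqref{sj} gives
\[
h^0(F_i)\le\theta_i\chi(F_i)+n\rho_i\max\big\{\theta_i(1-\theta_i),\tfrac29\big\}+3\rho_i\sqrt n .
\]
Semistability of $G$ and summation by parts give $\sum\theta_i\chi(F_i)\le(2\mu-1)n\sum\theta_i\rho_i$. For $\mu$ close to $\frac12$ and $\theta\in[0,1]$, we have
\[
(2\mu-1)\theta+\max\big\{\theta(1-\theta),\tfrac29\big\}\le\mu^2-\tfrac1{100}(\theta-\mu)^2 .
\]
Since $\sum h^0(F_i)\ge\rho n\mu^2$, it follows that $(\theta_i-\mu)^2\le300\rho/\sqrt n\le\epsilon^4$ for all $i$. Hence $\nu^+(G)\le\mu+\epsilon^2$ and $\nu^-(G)\ge-\mu'-\epsilon^2$.

\textbf{Step 3.} Take an $N$-splitting of $G$ itself, and let $y_*$ be the sum of the $y_j$ with $x_j=0$. By Step 2, $x_j^+\le\mu x_j+(\mu\mu'+\epsilon^2)y_j$. Summing this over the terms with $x_j\ne0$, and using \eqref{sj}, we obtain
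\[
x(G)\le\rho n(\mu^2+\epsilon^2)-\mu\mu'y_*,\qquad
\rho n\mu^2\le h^0(G)\le x(G)+\tfrac29y_*+3\rho\sqrt n .
\]
As $\mu\mu'-\frac29=\frac1{36}+o(1)$, these inequalities give $y_*=O(\rho n\epsilon^2)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pencil}]
We return to the polarisation $H/2$; by Lemma \ref{indep} this does not change $x(G)$. Divide the indices of the splitting into three sets: $J_+$ where $\nu_j>\mu-\epsilon$, $J_-$ where $\nu_j<-\mu'+\epsilon$, and the remainder $J_*$. Let $A\subset A'\subset G$ be the steps of the filtration corresponding to $J_+$ and $J_+\cup J_*$. Put $Q=G/A'$ and $d_*=\sum_{J_*}d_j$. By Lemma \ref{isolated}, a root $u_j$ projecting into $T$ has $\nu_j=0$. So it suffices to prove that $d_*=0$.

\textbf{Step 1.} We claim that $\rk A=\rho=-\rk Q$. All $\nu_j$ lie in $[-\mu',\mu]$ by Proposition \ref{wall}, and
\[
\rho n\mu^2-x(G)=\sum d_j\min\big\{\mu'(\mu-\nu_j),\ \mu(\nu_j+\mu')\big\}.
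\]
So Lemma \ref{coarse} gives $d_*=O(\rho n\epsilon)=o(n)$. From the values of $d(G)$ and $\chi(G)$ we deduce
\[
d(A)=\rho n\mu+o(n),\qquad\ch_2(A)=\rho n\mu^2+o(n),\qquad d(Q)=\rho n\mu'+o(n),
\]
and the first two estimates also hold for $A'$. Semistability of $G$ at $\tilde o$ says that
\[
\ch_2(A)-(n\mu\mu'-1)\rk A\le(2\mu-1)d(A).
\]
Hence $\rk A\ge\rho$, and likewise $-\rk Q=\rk A'\ge\rho$.

A slope semistable sheaf satisfies $\ch_2\le\lambda d$ by the Bogomolov inequality. The last slope HN factor of $A$ is a quotient in $\cA(0)$, and it has $\ch_2\ge(\mu-\epsilon)d$ by Proposition \ref{split}(d). So all slopes of $A$ are at least $\mu-\epsilon$. Next let $K=H^{-1}(Q)$. The shift of the first slope HN factor of $K$ is a subobject of $Q$. By Proposition \ref{split}(b) and (d), this factor has $d<0$ and $\ch_2\ge(-\mu'+\epsilon)d$. So all slopes of $K$ are at most $-\mu'+\epsilon$. As $H^0(Q)$ is torsion,
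\[
\rk A\le\frac{d(A)}{n(\mu-\epsilon)}=\rho+o(1),\qquad -\rk Q\le\frac{d(Q)}{n(\mu'-\epsilon)}=\rho+o(1).
\]
This proves the claim.

\textbf{Step 2.} Write $d(A)=\rho n\mu-e_+$ and $d(Q)=\rho n\mu'-e_-$, so that $e_++e_-=d_*$. We claim that
\begin{equation}\label{gain}
\ch_2(A)\le\rho(n\mu^2-1)-\tfrac95\mu e_+,\qquad -\ch_2(Q)\le\rho(n\mu'^2-1)-\tfrac95\mu'e_- .
\end{equation}
By Step 1, this means that $L(A)\le0\le L'(Q)$, where
\[
L=s-\tfrac95\mu d+\tfrac45n\mu^2r,\qquad L'=s+\tfrac95\mu'd+\tfrac45n\mu'^2r .
\]
Consider a slope stable sheaf with $\mu-\epsilon\le\lambda\le\mu$ and $L>0$. It projects strictly above the segment $\overline{p_{4\mu/5}p_\mu}$, so its class is a root with $D_0^2>-2$. Since $\lambda-\frac45\mu>\frac1{12}$, inequality \eqref{chord} contradicts the isolation of $\mu$. So $L\le0$ on slope stable sheaves with slope in $[\mu-\epsilon,\mu]$. In the same way, $L'\le0$ on those with slope in $[-\mu',-\mu'+\epsilon]$.

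Let $A_1\subset A$ be the part of slope greater than $\mu$, including the torsion. Then $L(A/A_1)\le0$. Applying Proposition \ref{wall} to the subobject $A_1\subset G$ gives
\[
L(A_1)\le\big(1+\tfrac45n\mu^2\big)\Big(\rk A_1-\frac{d(A_1)}{n\mu}\Big)\le0 .
\]
Similarly, let $K_1\subset K$ be the part of slope at least $-\mu'$, and put $Q_1=Q/K_1[1]$. Then $L'(K_1[1])\ge0$, and Proposition \ref{wall} gives
\[
L'(Q_1)\ge\big(1+\tfrac45n\mu'^2\big)\Big(\rk Q_1+\frac{d(Q_1)}{n\mu'}\Big)\ge0 .
\]
This proves \eqref{gain}.

\textbf{Step 3.} For $j\in J_\pm$ we have $\min(r_j,s_j)\le d_j/(n|\nu_j|)$. Indeed, if the minimum is positive, then $|x_j|\min(r_j,s_j)\le r_js_j-1\le d_j^2/n$. By the last display in Step 1, the integers $\sum_{J_+}r_j$ and $\sum_{J_-}s_j$ are therefore at most $\rho$.

For $j\in J_*$ we have $\mu's_j+\mu r_j\le\frac25d_j$. If $\gamma_j\le0$, this follows from \eqref{gamma}. Otherwise $u_j=(1,D_j,1)$ with $D_j^2=0$, by \eqref{alt} and Lemma \ref{isolated}. Then $d_j\ge\frac52$, because $X$ has no elliptic curve of degree at most four. Together with \eqref{gain}, these bounds give
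\begin{align*}
\sum(\mu's_j+\mu r_j)&\le\mu'\ch_2(A)-\mu\ch_2(Q)+2\rho+\tfrac25d_*\\
&\le\rho(n\mu\mu'+1)-\big(\tfrac95\mu\mu'-\tfrac25\big)d_* .
\end{align*}
In other words, $\sum\gamma_j\le-(\frac1{20}+o(1))d_*$. But $\sum\gamma_j\ge0$ by \eqref{h0}, so $d_*=0$.
\end{proof}

\subsection{Degree at most four}
For pencils of smaller degree, the Brill--Noether locus is too large.

\begin{Prop}\label{sharp}
Suppose $n\ge32$, $C$ is smooth, and $X$ contains an elliptic curve $P$ with $P\cdot H\le4$. Let $\mu\in(0,1)$ be a rational number at distance at least $4/n$ from $0$, $\frac12$ and $1$. Then $\BN_\mu$ contains stable bundles which are not restrictions of bundles of class $v$.
\end{Prop}

\begin{proof}
It suffices to find stable bundles in $\BN_\mu$ with different determinants. By Serre duality we may assume $\mu<\frac12$. Put $j=\lceil n\mu^2\rceil$. Since $2n\mu(1-2\mu)\ge6$, we have $4j+2<2n\mu$. For distinct points $q_1,\dots,q_{r_v}\in C$, the line bundles $L_i=\cO_C(jP+q_i)$ are pairwise non-isomorphic. They have the same degree, less than $2n\mu-1$, and $h^0(L_i)\ge j+1$.

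A general positive elementary transformation, of any positive length, of a sum of pairwise non-isomorphic line bundles of equal degree is stable \cite[Th\'eor\`eme A.5]{Me}. So there is a stable bundle $F\supset\bigoplus L_i$ of rank $r_v$ and slope $2n\mu-1$. Then $F(q)\in\BN_\mu$ for every $q\in C$, and $\det F(q)$ is not constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}, case {\rm(B)}, and of Theorem \ref{main}]
Take $g_0$ large enough for the estimates above, and choose an isolated $\mu=\mu_m$ by Lemma \ref{primes}. It is clear by Lemma \ref{isolated}, so $M_{X,H}(v)\cong X$ by Lemma \ref{vertices}. If $X$ has no elliptic curve of degree at most eight, then $\mu$ is admissible and Theorem \ref{criterion} applies. Otherwise $C$ is integral, and Propositions \ref{pencil} and \ref{scheme} apply. This completes the proof of Theorem \ref{iso}.

Finally, suppose $X$ and $X'$ both contain $C$ and satisfy the same hypothesis of Theorem \ref{main}. We can use the same $\mu$ for both. The resulting locus $\BN_\mu$ is defined in terms of $C$ alone, so $X\cong\BN_\mu\cong X'$.
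\end{proof}

\end{document}
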